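\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ex}[teor]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\mmax}{\mathcal{M}}
\newcommand{\Fb}{\mathcal{F}_b}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\title{Free groups of divisors and radical factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all integral domains whose divisors form a free abelian group. They are the intersections of discrete valuation rings on which each nonzero element has bounded value; equivalently, they are the completely integrally closed domains in which divisorial ideals factor, under the $v$-product, into radical ideals. For an almost Dedekind domain $R$, we prove that $\Div(R)/\Inv(R)$ either is a direct sum of cyclic groups (and all such groups occur) or has a divisible subgroup of the cardinality of the continuum. When $R$ is countable with nonzero Jacobson radical, we give a complete invariant for the abstract group $\Div(R)$. We also extend N\"obeling's theorem to sheaves with finitely generated stalks, and deduce that $\Inv(D)$ is free for every locally Krull domain $D$, of any dimension.
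\end{abstract}

\maketitle

\section{Introduction}

A \emph{divisor} of an integral domain $D$ is a nonzero fractional ideal that is an intersection of principal fractional ideals. Under the $v$-product, the divisors form a monoid $\Div(D)$ containing the group $\Inv(D)$ of invertible ideals; this monoid is a group exactly when $D$ is completely integrally closed. A classical theorem says that $D$ is a Krull domain if and only if $\Div(D)$ is, as an \emph{ordered} group, a direct sum of copies of $\Z$ \cite[Chapter VII, \S1]{bourbaki}. In particular, the divisors of a Krull domain form a free abelian group.

Freeness persists in rings where ideals do not factor into primes. A domain is \emph{almost Dedekind} if it is locally a discrete valuation ring, and it is an \emph{SP-domain} if its proper ideals are products of radical ideals; the second condition implies the first. Heubo-Kwegna, Olberding and Reinhart \cite{HOR} proved that $\Inv(R)$ and $\Div(R)$ are free when $R$ is an SP-domain with nonzero Jacobson radical. Spirito \cite{S1} showed that $\Div(R)$ and $\Div(R)/\Inv(R)$ are free for every SP-domain. He also decomposed $\Inv(R)$ for a much larger class of almost Dedekind domains, and observed that his decomposition does not carry over to $\Div(R)$. He later proved that $\Inv(R)$ is free for every almost Dedekind domain, and that $\Div(R)$ is free if each nonzero element of $R$ has bounded value at the maximal ideals \cite{S2,S4}. Freeness for other domains is studied in \cite{S3}, and radical factorization with respect to finitary ideal systems in \cite{OR}. The results just recalled give sufficient conditions; to our knowledge, no converse has been obtained.

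In this paper we solve the freeness problem for the group of divisors, without any restriction on the domain. Our main result (Theorem \ref{teor:main}) is that \emph{$\Div(D)$ is a free group if and only if $D$ is the intersection of the rings of a family of discrete valuations $v_\lambda$ such that $\sup_\lambda v_\lambda(x)<\infty$ for every nonzero $x\in D$}. Krull domains are obtained by replacing the supremum with the sum. For a completely integrally closed domain, the condition is also equivalent to radical factorization of the divisorial ideals: thus, the abstract group $\Div(D)$ detects radical factorization, just as the ordered group detects prime factorization. The proof occupies Section \ref{sect:div}.

In Section \ref{sect:nob} we prove that the global sections of a sheaf with finitely generated stalks on a compact space form a direct sum of cyclic groups (Theorem \ref{teor:sheaf} and Corollary \ref{cor:sheaf}); the case of a constant sheaf is N\"obeling's theorem. In Section \ref{sect:inv} we use this to extend the freeness of $\Inv(D)$ from almost Dedekind domains to all locally Krull domains (Corollary \ref{cor:krull}). Section \ref{sect:quot} deals with $\Div(R)/\Inv(R)$ for an almost Dedekind domain $R$: we determine the reduced groups that arise in this way (Theorem \ref{teor:quot}), and we characterize SP-domains through the freeness of these quotients (Proposition \ref{prop:SP}). Finally, in Section \ref{sect:class} we describe $\Div(R)$ also when it is not free, and we classify it up to group isomorphism when $R$ has nonzero Jacobson radical and metrizable maximal space (Theorem \ref{teor:class}). Continuum many isomorphism classes appear already among integral extensions of $\Z_{(p)}$.

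\section{Preliminaries}

All groups are abelian, and $\cont=2^{\aleph_0}$. Compact spaces are not assumed to be Hausdorff. Throughout, $D$ and $R$ are integral domains that are not fields, $K$ is the quotient field, and fractional ideals are nonzero.

\subsection{Lattice-ordered groups}\label{sect:lgroups}
We refer to \cite{darnel} for the following facts about a lattice-ordered group (\emph{$\ell$-group}) $G$. For $n\geq1$ we have $n(a\vee b)=na\vee nb$, and so $na\leq nb$ implies $a\leq b$. If an upward directed set $\{a_i\}$ has supremum $a$, then $\{na_i\}$ has supremum $na$. If $0\leq g\leq a_1+\cdots+a_n$ with all $a_i\geq0$, then $g=g_1+\cdots+g_n$ with $0\leq g_i\leq a_i$ (Riesz decomposition). Moreover, $G$ is an $\ell$-subgroup of the product of its totally ordered quotients.

An $\ell$-group is \emph{complete} if each nonempty subset that is bounded above has a supremum. A complete $\ell$-group $H$ is the \emph{completion} of an $\ell$-subgroup $G$ if and only if for each $0<h\in H$ there are $g_1,g_2\in G$ with $0<g_1\leq h\leq g_2$ \cite[Theorem 2.4]{CM}.

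\subsection{Divisorial ideals}\label{sect:prel-div}
For a fractional ideal $I$, set $I^{-1}:=(D:I)$ and $I^v:=(I^{-1})^{-1}$. The divisors, or \emph{divisorial ideals}, are the $I$ such that $I=I^v$, and the $v$-product of $I$ and $J$ is $(IJ)^v$. Suppose that $D$ is completely integrally closed, i.e., that $\Div(D)$ is a group \cite[Theorem 34.3]{gilmer}. Under reverse containment, $\Div(D)$ is a complete $\ell$-group, suprema being intersections. We write it additively, with $d(I)$ standing for $I^v$ and $d(x)$ for $xD$. Thus
\[
d(IJ)=d(I)+d(J),\qquad d(I+J)=d(I)\wedge d(J),
\]
and $d(I)\geq0$ if and only if $I\subseteq D$. Every divisor is bounded above by $d(x)$ for some nonzero $x\in D$. If $D$ is also Pr\"ufer, $\Div(D)$ is the completion of $\Inv(D)$ \cite[Proposition 3.1]{HOR}.

\subsection{Almost Dedekind domains}
Let $R$ be almost Dedekind. We denote by $\mmax$ its maximal space with the inverse topology. This is a Hausdorff space, and the sets $V(I)=\{M\in\mmax\mid I\subseteq M\}$, for $I\neq(0)$ a finitely generated ideal of $R$, are compact and form a basis of open sets. For $M\in\mmax$, let $v_M$ be the normalized valuation of $R_M$; for a fractional ideal $I$, set $\nu_I(M):=\min v_M(I)$, and let $\nu_x:=\nu_{xR}$. We call $R$ \emph{bounded} if $\nu_x$ is a bounded function for each nonzero $x\in R$.

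A maximal ideal is \emph{critical} if it contains no invertible radical ideal. The SP-domains are the almost Dedekind domains without critical ideals \cite[Theorem 2.1]{olberding}. The non-critical ideals always form an open \cite{S1} and dense \cite{S2} subset of $\mmax$.

\begin{lemma}\label{lemma:local}
Let $R$ be almost Dedekind, $M\in\mmax$, $I\in\Inv(R)$ and $k:=\nu_I(M)$. If $t\in R$ and $v_M(t)=1$, then $\nu_I=k\nu_t$ near $M$. If $M$ is not critical, then $\nu_I$ is constant near $M$.
\end{lemma}
\begin{proof}
Let $J\subseteq R$ be invertible with $\nu_J(M)=1$, and let $L:=IJ^{-k}$. The set where $\nu_L\neq0$ is $V(L\cap R)\cup V(L^{-1}\cap R)$, which is closed and misses $M$. Hence $\nu_I=k\nu_J$ near $M$. Take $J=tR$ for the first claim; for the second, take $J$ radical, so that $\nu_J=1$ on the open set $V(J)$.
\end{proof}

\subsection{Bounded maps and direct sums of cyclic groups}\label{sect:prel-groups}
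Let $\Fb(Y,\Z)$ be the $\ell$-group of bounded functions from a set $Y$ to $\Z$. A \emph{Specker group} on $Y$ is a subgroup generated by a family of characteristic functions that is closed under products; equivalently, it is a subgroup of $\Fb(Y,\Z)$ containing, together with $f$, all the functions $\chi_{f^{-1}(n)}$ with $n\neq0$. N\"obeling's theorem \cite{nobeling} states that $G/H$ is free whenever $H\subseteq G$ are Specker groups. In particular, all subgroups of $\Fb(Y,\Z)$ are free. For a space $X$, we write $\C(X,\Z)$ for the ring of locally constant functions $X\to\Z$.

A \emph{smooth chain} in a group $G$ is a well-ordered ascending chain of subgroups that starts at $0$, is continuous at limit ordinals and has union $G$. If its successive quotients are free, so is $G$.

A group is \emph{$\Sigma$-cyclic} if it is a direct sum of cyclic groups. We need two theorems of Kulikov. First, subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic \cite[Chapter 3]{fuchs}. Second, a $p$-group $L$ is $\Sigma$-cyclic if its socle $\{m\in L\mid pm=0\}$ is the union of an ascending sequence of subgroups $W_n$ with $W_n\cap p^{n+1}L=0$ \cite[Theorem 12]{kaplansky}.

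\section{The freeness of $\Div(D)$}\label{sect:div}

The obstruction to freeness is that a complete $\ell$-group may contain too many infinite sums. The idea of playing such sums against divisibility goes back to Specker \cite{specker}.

\begin{lemma}\label{lemma:sums}
Let $G$ be a complete $\ell$-group. Suppose that $g,e_1,e_2,\ldots\in G$ satisfy $0<2^kk!\,e_k\leq g$ for all $k$. If $A$ is a free subgroup of $G$ containing every $e_k$, then $G/A$ has a divisible subgroup of cardinality $\cont$. In particular, $G$ is not free.
\end{lemma}
\begin{proof}
For each $r$ we have $2^r\sum_{k\leq r}k!\,e_k\leq\sum_{k\leq r}2^{r-k}g\leq 2^rg$, and so $\sum_{k\leq r}k!\,e_k\leq g$. Hence, for every set $\Sigma$ of positive integers and every $n\geq1$, we can define
\[
f_{\Sigma,n}:=\sum_{k\in\Sigma,\ k\geq n}\frac{k!}{n!}\,e_k
\]
as the supremum of the partial sums. Let $F$ be the group generated by the $e_k$, and $H$ the one generated by $F$ and all the $f_{\Sigma,n}$. Since $f_{\Sigma,n}-(n+1)f_{\Sigma,n+1}\in\{0,e_n\}$, the quotient $H/F$ is divisible. If $\Sigma\subsetneq\Sigma'$, then $f_{\Sigma,1}<f_{\Sigma',1}$; as the subsets of a countably infinite set contain a chain of cardinality $\cont$, we get $|H|=\cont$.

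Let $A':=H\cap A$, a free group containing $F$. The image of $H$ in $G/A$ is the divisible group $H/A'$. Suppose that $|H/A'|<\cont$. Then there is a subgroup $H_0$ with $F\subseteq H_0\subseteq H$, $|H_0|<\cont$ and $H_0+A'=H$. Fix a basis of $A'$, and let $A_0$ be spanned by the basis elements occurring in the elements of $H_0\cap A'$. The group $H_1:=H_0+A_0$ has cardinality less than $\cont$, and $H_1\cap A'=A_0$. Therefore $H/H_1\simeq A'/A_0$ is both divisible and free, so that $H=H_1$. This contradicts $|H|=\cont$.

For the last claim, if $G$ were free we could take $A=G$.
\end{proof}

The following is a form of a standard notion in the theory of complete $\ell$-groups (see \cite{CM}).
\begin{defin}
An element $s\geq0$ of an $\ell$-group is \emph{singular} if $0\leq 2t\leq s$ implies $t=0$.
\end{defin}
Clearly, an element lying between $0$ and a singular element is singular.

\begin{prop}\label{prop:complete}
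For a complete $\ell$-group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is a free group;
\item there is no sequence $(q_k)_{k\geq0}$ in $G$ with $0<2q_{k+1}\leq q_k$ for all $k$;
\item every $g\geq0$ is a finite sum of singular elements;
\item $G$ is isomorphic, as an $\ell$-group, to a Specker group.
\end{enumerate}
\end{prop}
\begin{proof}
(i) $\Longrightarrow$ (ii) Given such a sequence, apply Lemma \ref{lemma:sums} with $g=q_0$ and $e_k=q_{m_k}$, where $2^{m_k}\geq2^kk!$.

(ii) $\Longrightarrow$ (iii) Set $q_0:=g$ and $q_{k+1}:=\sup\{h\geq0\mid 2h\leq q_k\}$. The set in question is upward directed, so $2q_{k+1}\leq q_k$. The element $s_k:=q_k-2q_{k+1}$ is singular, since $0\leq2t\leq s_k$ gives $2(q_{k+1}+t)\leq q_k$ and hence $t=0$. By hypothesis $q_n=0$ for some $n$, and then $g=\sum_{k<n}2^ks_k$.

(iii) $\Longrightarrow$ (iv) Let $\phi:G\to\Gamma$ be a nonzero totally ordered quotient, and let $s$ be singular. Suppose that $0<\phi(t)<\phi(s)$ for some $t$. Replacing $t$ with $(t\vee0)\wedge s$, we may assume that $0\leq t\leq s$. Then $t':=t\wedge(s-t)$ satisfies $0\leq2t'\leq s$ and $\phi(t')>0$, which is impossible. Thus $\phi(s)$ is either $0$ or the least positive element of $\Gamma$. Since the singular elements generate $G$, it follows that $\Gamma\simeq\Z$.

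Therefore $G$ is an $\ell$-subgroup of some $\Z^Y$, in such a way that singular elements are characteristic functions. The product of two of them is their infimum, which is again singular. Hence $G$ is a Specker group.

(iv) $\Longrightarrow$ (i) is N\"obeling's theorem.
\end{proof}

In a group of divisors, singular elements have a ring-theoretic meaning.
\begin{lemma}\label{lemma:radical}
Let $D$ be completely integrally closed, and let $I\subseteq D$ be a nonzero ideal.
\begin{enumerate}[(a)]
\item If $I$ is radical, then $d(I)$ is singular.
\item If $I$ is divisorial and $d(I)$ is singular, then $I$ is radical.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $0\leq2t\leq d(I)$, and let $T$ be a fractional ideal with $d(T)=-t$. Both $J:=IT$ and $IT^2$ have nonnegative divisor, so they are contained in $D$. Hence $J^2=I(IT^2)\subseteq I$, and thus $J\subseteq I$. This gives $d(I)-t\geq d(I)$, that is, $t=0$.

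(b) Let $s:=d(I)$, and let $0\neq x\in D$ be such that $x^2\in I$, so that $2d(x)\geq s$. For $t:=(s-d(x))\vee0$ we have $2t=(2s-2d(x))\vee0\leq s$. Thus $t=0$ and $d(x)\geq s$, which means that $x\in I$.
\end{proof}

\begin{teor}\label{teor:main}
For a completely integrally closed domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item\label{m:free} $\Div(D)$ is a free group;
\item\label{m:fact} every divisorial ideal $I\subsetneq D$ can be written as $I=(J_1\cdots J_k)^v$, with each $J_i$ a radical divisorial ideal;
\item\label{m:specker} $\Div(D)$ is isomorphic, as an $\ell$-group, to a Specker group;
\item\label{m:val} there is a family of valuations $v_\lambda:K^\times\to\Z$, with rings $V_\lambda$, such that $D=\bigcap_\lambda V_\lambda$ and $\sup_\lambda v_\lambda(x)<\infty$ for each nonzero $x\in D$;
\item\label{m:pow} every nonzero principal ideal of $D$ contains a power of its radical.
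\end{enumerate}
Consequently, the divisors of an arbitrary integral domain form a free group if and only if the domain satisfies \ref{m:val}.
\end{teor}
\begin{proof}
The equivalence of \ref{m:free}, \ref{m:fact} and \ref{m:specker} follows from Proposition \ref{prop:complete} and Lemma \ref{lemma:radical}.

\ref{m:specker} $\Longrightarrow$ \ref{m:val} View $\Div(D)$ as a Specker group on $Y$, and set $v_y(x):=d(x)(y)$ for $y\in Y$. Since $d(x+x')\geq d(x)\wedge d(x')$, each $v_y$ is a valuation. An element $x\in K^\times$ lies in $D$ if and only if $d(x)\geq0$, and $d(x)$ is a bounded function.

\ref{m:val} $\Longrightarrow$ \ref{m:pow} Suppose that $v_\lambda(x)\leq n$ for all $\lambda$. Whenever $v_\lambda(x)>0$, the elements of $\rad(xD)$ have value at least $1$ at $v_\lambda$. Hence $\rad(xD)^n\subseteq\bigcap_\lambda xV_\lambda=xD$.

\ref{m:pow} $\Longrightarrow$ \ref{m:fact} Take a nonzero $x\in I$. For some $n$ we have $0\leq d(I)\leq d(x)\leq n\,d(\rad(xD))$, and $d(\rad(xD))$ is singular by Lemma \ref{lemma:radical}(a). By Riesz decomposition, $d(I)$ is a sum of singular elements, and these are radical ideals by Lemma \ref{lemma:radical}(b).

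For the last claim, note that a domain is completely integrally closed both when its divisors form a group and when it satisfies \ref{m:val}.
\end{proof}

The ``if'' part of the next corollary is due to Spirito \cite{S2,S4}.
\begin{cor}\label{cor:prufer}
Let $D$ be a completely integrally closed Pr\"ufer domain. Then $\Div(D)$ is free if and only if $D$ is a bounded almost Dedekind domain.
\end{cor}
\begin{proof}
A bounded almost Dedekind domain satisfies \ref{m:val}. Conversely, suppose that \ref{m:val} holds. Let $M$ be a maximal ideal, let $x,y\in M$ be nonzero, and let $n\geq1$ bound the values $v_\lambda(x)$. The invertible ideals $(x,y^n)$ and $(x,y^{n+1})$ have the same extension to each $V_\lambda$, so they coincide; hence $y^n\in xD_M$. Since $D_M$ is a valuation ring and $y$ is arbitrary, $(MD_M)^n\subseteq xD_M$. As this holds for every nonzero $x\in M$, the ring $D_M$ is one-dimensional and its maximal ideal is not idempotent. Thus $D_M$ is a discrete valuation ring. Moreover $v_M(x)\leq n$, and $n$ does not depend on $M$.
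\end{proof}

For instance, the ring $\mathrm{Int}(\Z)$ of integer-valued polynomials is a two-dimensional completely integrally closed Pr\"ufer domain \cite{CC}. Its group of divisors is therefore not free, although its group of invertible ideals is \cite{S3}.

Like the Krull property, freeness is stable under the usual extensions.
\begin{cor}
Let $D$ be completely integrally closed, and let $D'$ be either $D[X]$ or the integral closure of $D$ in a finite extension $L$ of $K$. Then $\Div(D')$ is a free group if and only if $\Div(D)$ is.
\end{cor}
\begin{proof}
Since $D=D'\cap K$, condition \ref{m:val} descends from $D'$ to $D$ by restriction. Suppose that it holds for $D$. The ring $D[X]$ is defined by the Gauss extensions of the $v_\lambda$ together with the valuations given by the irreducible polynomials of $K[X]$. On a nonzero $f\in D[X]$, the former are bounded by the values of a nonzero coefficient, and the latter by $\deg f$.

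An element of $L$ is integral over $D$ if and only if its minimal polynomial has coefficients in each $V_\lambda$. So the integral closure is defined by the normalized extensions $w$ of the nontrivial $v_\lambda$ to $L$. Each nonzero $z\in D'$ divides some nonzero $x\in D$, and then $w(z)\leq w(x)\leq[L:K]\sup_\lambda v_\lambda(x)$.
\end{proof}

\section{Groups with finitely generated stalks}\label{sect:nob}

To study $\Inv(D)$ and $\Div(R)/\Inv(R)$ we need a version of N\"obeling's theorem in which the group of values changes from point to point. The strategy is modeled on the chain of critical sets of \cite{S1,S2}: we find a place where an element has constant divisibility, factor it out, and repeat.

\begin{lemma}\label{lemma:baire}
Let $Z$ be a nonempty compact Hausdorff space, and let $h:Z\to\N$ be such that each $Z_k:=\{x\mid h(x)\leq k\}$ is closed. Then $h$ is constant on a nonempty open set.
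\end{lemma}
\begin{proof}
By Baire's theorem, there is a least $k$ such that $Z_k$ has nonempty interior $U$. The open set $U\setminus Z_{k-1}$ is nonempty, and $h=k$ on it.
\end{proof}

Let $X$ be a Boolean space (compact, Hausdorff and totally disconnected), let $\Lambda:=\C(X,\Z)$, and let $L$ be a $\Lambda$-module. The \emph{stalk} $L_x$ at $x\in X$ is the localization of $L$ at the set of the $\chi_U$, where $U$ ranges among the clopen neighborhoods of $x$. Taking stalks is exact, and $f\in\Lambda$ acts on $L_x$ as the integer $f(x)$. For $m\in L$, the set $\supp m:=\{x\mid m_x\neq0\}$ is closed, and by compactness it is empty only if $m=0$. Applying this to a quotient, we see that for a submodule $L'$ the set $\{x\mid m_x\in L'_x\}$ is open, and that it equals $X$ only if $m\in L'$. In particular, $L$ is torsion-free if and only if all its stalks are.

\begin{prop}\label{prop:module}
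If every stalk of a $\Lambda$-module $L$ is a finitely generated group, then $L$ is $\Sigma$-cyclic.
\end{prop}
\begin{proof}
The hypothesis passes to submodules and quotients.

Suppose first that $L$ is torsion-free and nonzero, and take $m\neq0$. For $x\in\supp m$, let $h(x)$ be the largest $n$ such that $m_x\in nL_x$; it exists since $L_x$ is free. For each $k$, the condition $h(x)>k$ is open in $\supp m$. By Lemma \ref{lemma:baire}, after multiplying $m$ by a suitable $\chi_U$, we may assume that $m\neq0$ and that $h$ has a constant value $k$ on $\supp m$. Then $m=kb$ for some $b\in L$, and each $b_x$ is either zero or a primitive element of $L_x$. Hence $L/\Lambda b$ is torsion-free. Moreover, $fb=0$ if and only if $f$ vanishes on $\supp b$; so $\Lambda b$ embeds into $\Fb(\supp b,\Z)$ and is free. Repeating the construction in $L/\Lambda b$, and taking unions at limit ordinals (which keeps the quotient torsion-free), we get a smooth chain in $L$ with free successive quotients. Thus $L$ is free.

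In general, the quotient of $L$ by its torsion subgroup is free by the previous case, and the primary components of the torsion subgroup are submodules. So it remains to consider a $p$-group $L$, whose stalks are then finite. Let $V$ be the socle of $L$ and $V^k:=V\cap p^kL$. These are submodules, and for each $x$ we have $V^k_x=0$ for large $k$. We construct a smooth chain of submodules $V_\alpha$ in $V$, and integers $k_\alpha$, such that
\begin{equation}\label{eq:chain}
V_{\alpha+1}\subseteq V_\alpha+V^{k_\alpha}\qquad\text{and}\qquad V_{\alpha+1}\cap(V_\alpha+V^{k_\alpha+1})=V_\alpha.
\end{equation}

Given $V_\alpha\neq V$, let $\overline V^k$ be the image of $V^k$ in $V/V_\alpha$, and take a nonzero $m\in V/V_\alpha$. For $x\in\supp m$, let $h(x)$ be the largest $k$ with $m_x\in\overline V^k_x$. As before, we may assume that $h$ has a constant value $k_\alpha$ on $\supp m$, and then $m\in\overline V^{k_\alpha}$. If $fm\in\overline V^{k_\alpha+1}$, then $p$ divides $f(x)$ for all $x\in\supp m$, and so $fm=0$. Hence the preimage $V_{\alpha+1}$ of $\Lambda m$ satisfies \eqref{eq:chain}.

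Since $V$ is an $\mathbb F_p$-vector space, we can write $V_{\alpha+1}=V_\alpha\oplus B_\alpha$ for some subgroup $B_\alpha$, and $V=\bigoplus_\alpha B_\alpha$. Let $W_n$ be the sum of the $B_\alpha$ with $k_\alpha\leq n$. If $0\neq w\in W_n$ and $\alpha$ is the largest index at which $w$ has a nonzero component, then $w\in V_{\alpha+1}\setminus V_\alpha$. By \eqref{eq:chain}, $w\notin V^{k_\alpha+1}$, and so $w\notin p^{n+1}L$. As $V=\bigcup_nW_n$, Kulikov's criterion shows that $L$ is $\Sigma$-cyclic.
\end{proof}

\begin{teor}\label{teor:sheaf}
Let $A$ be a group, and let $(N_x)_{x\in X}$ be a family of subgroups indexed by a topological space. Suppose that:
\begin{enumerate}[(a)]
\item for each $a\in A$, the set $\supp a:=\{x\mid a\notin N_x\}$ is closed and compact;
\item $\bigcap_xN_x=0$;
\item each $A/N_x$ is finitely generated.
\end{enumerate}
Then $A$ is $\Sigma$-cyclic. If each $A/N_x$ is also torsion-free, then $A$ is free.
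\end{teor}
\begin{proof}
Identify the power set of $A$ with the Boolean space $\{0,1\}^A$, and let $Y$ be the closure of $\{N_x\mid x\in X\}$. Every $N\in Y$ is a subgroup, and we claim that $A/N$ is finitely generated. We may assume that $N\neq A$. Each finite subset of $A\setminus N$ is disjoint from some $N_x$; that is, the sets $\supp a$, for $a\notin N$, have the finite intersection property. By (a) they have a common point $x$. Then $N_x\subseteq N$, and the claim follows from (c).

The group $\prod_{N\in Y}A/N$ is a module over $\C(Y,\Z)$, and it contains a copy of $A$ by (b). Let $L$ be the submodule generated by $A$. The stalk $L_N$ is generated, as a group, by the image of $A$. If $a\in N$, then $U:=\{N'\in Y\mid a\in N'\}$ is a clopen neighborhood of $N$ with $\chi_Ua=0$. Thus $L_N$ is a quotient of $A/N$. By Proposition \ref{prop:module}, $L$ is $\Sigma$-cyclic, and so is its subgroup $A$. Finally, $A$ is torsion-free if all the $A/N_x$ are.
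\end{proof}

\begin{cor}\label{cor:sheaf}
The global sections of a sheaf of groups with finitely generated stalks on a compact space form a $\Sigma$-cyclic group.
\end{cor}
\begin{proof}
Let $N_x$ be the group of sections whose germ at $x$ is zero.
\end{proof}

\section{The freeness of $\Inv(D)$}\label{sect:inv}

Let $\Inv^t(D)$ be the group of $t$-invertible $t$-ideals of $D$. Its elements are the divisorial ideals $I$ such that $(II^{-1})^v=D$ and both $I$ and $I^{-1}$ are the $v$-closure of a finitely generated fractional ideal; it contains $\Inv(D)$. In this section, $\G$ stands for either $\Inv$ or $\Inv^t$. For every multiplicative set $S$, the map $I\mapsto ID_S$ is a homomorphism $\G(D)\to\G(D_S)$ \cite[Section 3]{S3}.

\begin{lemma}\label{lemma:open}
If $I\in\G(D)$ and $ID_S=D_S$, then $ID[1/s]=D[1/s]$ for some $s\in S$.
\end{lemma}
\begin{proof}
Write $I=J^v$ and $I^{-1}=L^v$, with $J$ and $L$ finitely generated. Since $ID_S=D_S$, also $I^{-1}D_S=D_S$; hence $J$ and $L$ are contained in $T:=D[1/s]$ for some $s\in S$. Then $IT=(D:L)T=(T:LT)\supseteq T$, and in the same way $I^{-1}T\supseteq T$. As $(IT)(I^{-1}T)\subseteq T$, we obtain $IT=T$.
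\end{proof}

\begin{teor}\label{teor:inv}
Suppose that, for every prime ideal $P$ of $D$ and every nonzero $s\in D$, the kernel of $\G(D_P)\to\G(D_P[1/s])$ is finitely generated and torsion-free. Then $\G(D)$ is free.
\end{teor}
\begin{proof}
Well-order $D\setminus\{0\}$ as $(s_\alpha)$. Let $S_\alpha$ be the multiplicative set generated by the $s_\beta$ with $\beta<\alpha$, and let $H_\alpha$ be the kernel of $\G(D)\to\G(D_{S_\alpha})$. By Lemma \ref{lemma:open}, the $H_\alpha$ form a smooth chain in $\G(D)$. Fix $\alpha$, and set $T:=D_{S_\alpha}$ and $s:=s_\alpha$. The quotient $H_{\alpha+1}/H_\alpha$ embeds into the kernel $A$ of $\G(T)\to\G(T[1/s])$, so it is enough to prove that $A$ is free.

Give $\Spec(T)$ the Zariski topology, which is compact, and let $N_P:=\{I\in A\mid IT_P=T_P\}$ for $P\in\Spec(T)$. Supports are closed by Lemma \ref{lemma:open}, and the $N_P$ have trivial intersection. The group $A/N_P$ embeds into the kernel of $\G(T_P)\to\G(T_P[1/s])$, which is finitely generated and torsion-free because $T_P=D_{P\cap D}$. By Theorem \ref{teor:sheaf}, $A$ is free.
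\end{proof}

\begin{cor}\label{cor:krull}
If $D_M$ is a Krull domain for every maximal ideal $M$, then $\Inv^t(D)$, $\Inv(D)$ and $K^\times/D^\times$ are free groups. In particular, this holds for every integrally closed domain that is locally Noetherian.
\end{cor}
\begin{proof}
Each $D_P$ is a Krull domain, so $\Inv^t(D_P)=\Div(D_P)$ is free on the primes of height one. The kernel in Theorem \ref{teor:inv} is generated by the finitely many of them that contain $s$. Thus $\Inv^t(D)$ is free, and the other two groups embed into it.
\end{proof}

In dimension one, this is Spirito's theorem that $\Inv(R)$ is free for every almost Dedekind domain \cite{S2}.

\section{The quotient $\Div(R)/\Inv(R)$}\label{sect:quot}

When $R$ is a B\'ezout almost Dedekind domain, this quotient is the divisor class group of $R$.

\begin{teor}\label{teor:quot}
Let $R$ be an almost Dedekind domain.
\begin{enumerate}[(a)]
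\item If $R$ is bounded, then $\Div(R)/\Inv(R)$ is $\Sigma$-cyclic.
\item If $R$ is not bounded, then $\Div(R)/\Inv(R)$ has a divisible subgroup of cardinality $\cont$.
\end{enumerate}
Moreover, every $\Sigma$-cyclic group is isomorphic to $\Div(R)/\Inv(R)$ for some bounded B\'ezout almost Dedekind domain $R$.
\end{teor}
\begin{proof}
Write $G:=\Div(R)$ and $A:=\Inv(R)$.

(a) By Theorem \ref{teor:main}, we can view $G$ as a Specker group on a set $Y$, and we may assume that there is no point of $Y$ at which all of $G$ vanishes. For $y\in Y$, the map $z\mapsto d(z)(y)$ is then a nontrivial valuation that is nonnegative on $R$, so its ring is $R_{\pi(y)}$ for some $\pi(y)\in\mmax$. Hence there is an integer $e(y)\geq1$ such that
\[
d(I)(y)=e(y)\,\nu_I(\pi(y))\qquad\text{for all }I\in\Inv(R).
\]
We say that two functions on $Y$ \emph{agree over} $U\subseteq\mmax$ if they agree on $\pi^{-1}(U)$.

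Let $B\subseteq G$ be the Specker group generated by the finite products of the functions $\chi_{f^{-1}(n)}$, for $f\in A$ and $n\neq0$; it contains $A$. By N\"obeling's theorem $G/B$ is free, and so $G/A\simeq B/A\oplus G/B$. For $M\in\mmax$, let $N_M$ be the group of the $b\in B$ that agree with an element of $A$ over some neighborhood of $M$. We check the hypotheses of Theorem \ref{teor:sheaf} for the subgroups $N_M/A$ of $B/A$.

Let $b\in B$, and choose a nonzero $x\in R$ with $|b|\leq d(x)$. The set $\{M\mid b\notin N_M\}$ is closed and contained in $V(x)$, and so it is compact.

Suppose that $b$ lies in every $N_M$. Then $V(x)$ is a disjoint union of finitely many compact open sets $U_i$, such that $b$ agrees over $U_i$ with some $a_i\in A$; thus $b=\sum_ia_i\chi_{\pi^{-1}(U_i)}$. Each $U_i$ has the form $V(J_i)$, with $J_i$ finitely generated. If $a\in A$ and $0\leq a\leq n$ as a function, then $a\chi_{\pi^{-1}(U_i)}=a\wedge n\,d(J_i)\in A$. Since $A$ is generated by its positive elements, $b\in A$.

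Finally, fix $M$ and take $t\in R$ with $v_M(t)=1$. By Lemma \ref{lemma:local}, each $f\in A$ agrees with a multiple of $d(t)$ over a neighborhood of $M$. Hence each generator of $B$ agrees, over a neighborhood of $M$, with $0$ or with some $\chi_{d(t)^{-1}(j)}$, $j\geq1$. Since $d(t)$ is bounded, only finitely many of these functions are nonzero, and so $B/N_M$ is finitely generated. Therefore $B/A$ is $\Sigma$-cyclic, and so is $G/A$.

(b) By Corollary \ref{cor:prufer} and Proposition \ref{prop:complete}, there is a sequence in $G$ with $0<2q_{k+1}\leq q_k$. Choose $m_k$ with $2^{m_k}\geq2^kk!$. As $G$ is the completion of $A$, there is an $e_k\in A$ with $0<e_k\leq q_{m_k}$. Since $A$ is free, Lemma \ref{lemma:sums} applies with $g=q_0$.

\medskip
We now prove the last claim. Let $F:=\Fb(\N,\Z)$. Fix two distinct nonprincipal ultrafilters on $\N$, and let $\phi,\psi:F\to\Z$ be the limits along them. Set
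\[
A_0:=\ker(\phi-\psi),\qquad A_n:=\phi^{-1}(n\Z)\quad(n\geq1).
\]
For every $n\geq0$, $A_n$ is an $\ell$-subgroup of $F$ and $F/A_n\simeq\Z/n\Z$. Moreover, $A_n$ contains a positive constant and all functions with finite support. Given a nonempty family $(n_i)$, it follows from Section \ref{sect:lgroups} that $\bigoplus_iF$ is the completion of $\bigoplus_iA_{n_i}$.

By the Krull--Kaplansky--Jaffard--Ohm theorem \cite[Chapter III, Theorem 5.3]{FS}, there is a B\'ezout domain $R$ such that $\Inv(R)\simeq\bigoplus_iA_{n_i}$ as $\ell$-groups. The coordinates of this group of functions give valuations satisfying condition \ref{m:val} of Theorem \ref{teor:main}. Hence $R$ is a bounded almost Dedekind domain, by Corollary \ref{cor:prufer}. Since $\Div(R)$ is the completion of $\Inv(R)$, we conclude that $\Div(R)/\Inv(R)\simeq\bigoplus_i\Z/n_i\Z$.
\end{proof}

\begin{cor}
Let $C$ be a group that is reduced or has cardinality less than $\cont$. Then $C\simeq\Div(R)/\Inv(R)$ for some almost Dedekind domain $R$ if and only if $C$ is $\Sigma$-cyclic.
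\end{cor}
\begin{proof}
Case (b) of Theorem \ref{teor:quot} is excluded by the hypothesis.
\end{proof}

We can now give a converse to Spirito's theorem on SP-domains.
\begin{prop}\label{prop:SP}
An almost Dedekind domain $R$ is an SP-domain if and only if $\Div(T)/\Inv(T)$ is free for every ring $T$ with $R\subseteq T\subsetneq K$.
\end{prop}
\begin{proof}
Every such $T$ is almost Dedekind, and its localizations at maximal ideals are localizations of $R$. Thus invertible radical ideals of $R$ extend to invertible radical ideals of $T$. If $R$ is an SP-domain, then so is $T$, and $\Div(T)/\Inv(T)$ is free by \cite[Section 6]{S1}.

Conversely, suppose that all the quotients are free; by Theorem \ref{teor:quot}, $R$ is bounded. Assume that $M$ is critical, and take $t\in R$ with $v_M(t)=1$. If $\nu_t\leq1$ on a basic neighborhood $V(L)$ of $M$, then $L+tR$ is an invertible radical ideal contained in $M$, which is impossible. Since $\nu_t$ is bounded, there is therefore a $k\geq2$ such that $M$ is in the closure of $Z:=\nu_t^{-1}(k)$.

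Let $T:=\bigcap_{N\in Z}R_N$. If $v_M(z)<0$, then by Lemma \ref{lemma:local} $v_N(z)<0$ for some $N\in Z$; hence $T\subseteq R_M$. Let $J:=\rad(tT)$. For $N\in Z$ we have $J^kR_N=N^kR_N=tR_N$, and so
\[
(T:J^k)=\bigcap_{N\in Z}(R_N:J^kR_N)=t^{-1}T.
\]
Thus $k\,d(J)=d(t)$ in $\Div(T)$. As $\Div(T)/\Inv(T)$ is torsion-free, $J^v$ is invertible and $(J^v)^k=tT$. Extending to $R_M$, we find that $k$ divides $v_M(t)=1$, a contradiction.
\end{proof}

\section{The isomorphism class of $\Div(R)$}\label{sect:class}

In this section, $R$ is an almost Dedekind domain and $x$ is a nonzero element of its Jacobson radical; thus $\mmax=V(x)$ is compact and $R[1/x]=K$. For $n\geq1$, let $U_n$ be the set of the non-critical $M$ with $v_M(x)=n$. By Lemma \ref{lemma:local}, each $U_n$ is open. For real numbers $a\leq b$, set
\[
\mu_x(a,b):=\sum_{a\leq n\leq b}|U_n|\in\N\cup\{\infty\},
\]
where all infinite cardinalities are counted as $\infty$.

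Let $E_n$ be the Stone space of the Boolean algebra of regular open subsets of $U_n$. This space is compact, Hausdorff and extremally disconnected, and $\C(E_n,\Z)$ is a complete $\ell$-group containing the bounded locally constant functions on $U_n$. If $U_n$ is finite then $E_n=U_n$, and otherwise $E_n$ is infinite. Let $E$ be the disjoint union of the $E_n$, let $u$ be the function on $E$ with value $n$ on $E_n$, and set
\[
\B(E):=\{f\in\C(E,\Z)\mid |f|\leq cu\text{ for some }c\in\N\}.
\]

\begin{prop}\label{prop:model}
$\Div(R)\simeq\B(E)$ as $\ell$-groups.
\end{prop}
\begin{proof}
Let $I\in\Inv(R)$. Since $R[1/x]=K$, we have $|\nu_I|\leq c\nu_x$ for some $c$, and by Lemma \ref{lemma:local} $\nu_I$ is locally constant on each $U_n$. Hence $\nu_I$ defines an element of $\B(E)$. The resulting homomorphism of $\ell$-groups is injective, because $\{\nu_I\neq0\}$ is open and $\bigcup_nU_n$ is dense. It sends $xR$ to $u$.

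The $\ell$-group $\B(E)$ is complete, being convex in $\prod_n\C(E_n,\Z)$. Let $0<f\in\B(E)$. Then $f$ is bounded above by a multiple of $u$, and below by the characteristic function of a nonempty regular open subset $W$ of some $U_n$. Take $M\in W$, an invertible radical ideal $J\subseteq M$, and a basic neighborhood $V(L)\subseteq W$ of $M$. The image of $J+L$ is positive and at most $f$. So $\B(E)$ is the completion of $\Inv(R)$.
\end{proof}

We denote by $\B(E)_{\geq a}$ (respectively, $\B(E)_{>a}$) the subgroup of the functions that vanish wherever $u<a$ (respectively, $u\leq a$). Primed symbols refer to a second pair $(R',x')$. The first step of the next proof is Specker's argument for groups of sequences of prescribed growth \cite{specker,GW}.

\begin{lemma}\label{lemma:cont}
For every group homomorphism $T:\B(E)\to\B(E')$ there is a $C$ such that $(Tf)(y)=0$ whenever $y\in E'$ and $f\in\B(E)_{\geq Cu'(y)}$.
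\end{lemma}
\begin{proof}
Each element of $\B(E)_{\geq a}$ can be written as $2f+\chi_W$, with $f\in\B(E)_{\geq a}$ and $W\subseteq\{u\geq a\}$ clopen. Hence, if a homomorphism $\phi:\B(E)\to\Z$ is nonzero on $\B(E)_{\geq a}$, then $\phi(\chi_W)\neq0$ for some such $W$.

We first show that every such $\phi$ vanishes on some $\B(E)_{\geq a}$. If not, set $t_1:=1$, and recursively choose a clopen set $W_k\subseteq\{u\geq t_1+\cdots+t_k\}$ with $\phi(\chi_{W_k})\neq0$ and put $t_{k+1}:=2t_k|\phi(\chi_{W_k})|$. For every set $\Sigma$ of indices, the function $f_\Sigma:=\sum_{k\in\Sigma}t_k\chi_{W_k}$ is locally constant and at most $u$. If $k$ is the least index at which $\Sigma$ and $\Sigma'$ differ, then
\[
\phi(f_\Sigma)-\phi(f_{\Sigma'})\equiv\pm t_k\phi(\chi_{W_k})\not\equiv0\pmod{t_{k+1}}.
\]
So $\phi$ takes uncountably many values, which is absurd.

Now let $\phi_y(f):=(Tf)(y)$, and suppose that no $C$ works. We can then recursively choose points $y_k\in E'$ and integers $a_1\leq b_1<a_2\leq b_2<\cdots$ such that $a_k\geq ku'(y_k)$ and $\phi_{y_k}$ vanishes on $\B(E)_{>b_k}$ but not on $\B(E)_{\geq a_k}$. There are clopen sets $W_k\subseteq\{a_k\leq u\leq b_k\}$ with $\phi_{y_k}(\chi_{W_k})\neq0$. Choose recursively $t_k\in\{0,a_k\}$ so that
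\[
\Bigl|\phi_{y_k}\Bigl(\sum_{j\leq k}t_j\chi_{W_j}\Bigr)\Bigr|\geq a_k/2;
\]
this is possible because the two candidate values of $\phi_{y_k}$ differ by at least $a_k$. The function $f:=\sum_jt_j\chi_{W_j}$ satisfies $0\leq f\leq u$, and its terms with $j>k$ add up to an element of $\B(E)_{>b_k}$. Thus $|(Tf)(y_k)|\geq ku'(y_k)/2$ for all $k$, against $Tf\in\B(E')$.
\end{proof}

In the other direction, we use Pe\l czy\'nski's decomposition method \cite{pel}, which works with integer coefficients.
\begin{lemma}\label{lemma:pel}
There is a constant $\kappa$ with the following property. If $X$ is an infinite, separable, extremally disconnected compact Hausdorff space, then there is a group isomorphism $\Phi:\C(X,\Z)\to\Fb(\N,\Z)$ such that $\kappa^{-1}\|f\|\leq\|\Phi f\|\leq\kappa\|f\|$ in the supremum norm.
\end{lemma}
\begin{proof}
For normed groups, write $P\sim Q$ if there is an isomorphism that changes norms by at most an absolute factor. Give $P\oplus Q$ the maximum norm, and let $\ell^\infty(P)$ be the group of bounded sequences in $P$. Put $A:=\Fb(\N,\Z)=\C(\beta\N,\Z)$ and $B:=\C(X,\Z)$.

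A continuous surjection $\rho:X_1\to X_2$ of compact Hausdorff spaces, with $X_2$ extremally disconnected, has a continuous section $\sigma$ \cite{gleason}. In this case, $f\mapsto(f\circ\sigma,\,f-f\circ\sigma\circ\rho)$ shows that $\C(X_1,\Z)\sim\C(X_2,\Z)\oplus P$, where $P$ is the group of functions vanishing on the image of $\sigma$.

Since $X$ is separable, $\beta\N$ maps onto $X$. Conversely, $X$ contains a sequence of disjoint nonempty clopen sets with dense union; the obvious map from this union onto $\N$ extends to a continuous surjection $X\to\beta\N$, because $X$ is extremally disconnected. So $A\sim B\oplus P$ and $B\sim A\oplus Q$ for some $P,Q$. As $A\sim A\oplus A\sim\ell^\infty(A)$, we get
\[
A\sim\ell^\infty(B\oplus P)\sim B\oplus\ell^\infty(B\oplus P)\sim B\oplus A\sim Q\oplus A\oplus A\sim Q\oplus A\sim B.\qedhere
\]
\end{proof}

\begin{teor}\label{teor:class}
Let $R,R'$ be almost Dedekind domains with metrizable maximal spaces (for example, countable domains), and let $x,x'$ be nonzero elements of their Jacobson radicals. The following are equivalent:
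\begin{enumerate}[(i)]
\item $\Div(R)$ and $\Div(R')$ are isomorphic as groups;
\item there is a $C\geq1$ such that, whenever $1\leq a\leq b$,
\[
\mu_x(a,b)\leq\mu_{x'}(a/C,Cb)\quad\text{and}\quad\mu_{x'}(a,b)\leq\mu_x(a/C,Cb).
\]
\end{enumerate}
The implication {\rm(i)} $\Longrightarrow$ {\rm(ii)} does not require metrizability.
\end{teor}
\begin{proof}
(i) $\Longrightarrow$ (ii) By Proposition \ref{prop:model}, there is an isomorphism $T:\B(E)\to\B(E')$. Let $C\geq1$ satisfy Lemma \ref{lemma:cont} for both $T$ and $T^{-1}$. Then
\[
T(\B(E)_{\geq a})\subseteq\B(E')_{\geq a/C},\qquad T^{-1}(\B(E')_{>Cb})\subseteq\B(E)_{>b}.
\]
Therefore $T^{-1}$ induces a homomorphism
\[
\B(E')_{\geq a/C}/\B(E')_{>Cb}\longrightarrow\B(E)/\B(E)_{>b}
\]
whose image contains $\B(E)_{\geq a}/\B(E)_{>b}\simeq\bigoplus_{a\leq n\leq b}\C(E_n,\Z)$. This last group has rank $\mu_x(a,b)$, while the domain has rank $\mu_{x'}(a/C,Cb)$. We obtain the first inequality, and the second follows by symmetry.

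(ii) $\Longrightarrow$ (i) Each $U_n$ has a countable basis, so $E_n$ is separable. Let $Y$ be the disjoint union of countable sets $Y_n$, with $|Y_n|=|U_n|$ if $U_n$ is finite and $Y_n$ infinite otherwise, and let $u=n$ on $Y_n$. We apply Lemma \ref{lemma:pel} to each infinite $E_n$. Since $\kappa$ does not depend on $n$, we find
\[
\Div(R)\simeq\{f:Y\to\Z\mid |f|\leq cu\text{ for some }c\},
\]
and likewise for $R'$. It is thus enough to construct a bijection $Y\to Y'$ that sends each $i$ into the set $L(i):=\{j\in Y'\mid u(i)/C\leq u'(j)\leq Cu(i)\}$.

Let $I\subseteq Y$ be finite. Each connected component of the union of the real intervals $[u(i)/C,Cu(i)]$, for $i\in I$, has the form $[a/C,Cb]$, where $a$ and $b$ are the least and the largest $u(i)$ involved in it. The number of the $i\in I$ involved is at most $\mu_x(a,b)\leq\mu_{x'}(a/C,Cb)$. Summing over the components, $|\bigcup_{i\in I}L(i)|\geq|I|$. By M.~Hall's theorem for families of finite sets \cite{hall}, the finite sets $L(i)$ have distinct representatives, and none of these lies in an infinite $Y'_n$. Each of the countably many remaining $L(i)$ contains an infinite $Y'_n$, in which we can choose new representatives one at a time.

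We get an injection $\sigma:Y\to Y'$ with $\sigma(i)\in L(i)$, and symmetrically an injection $\tau:Y'\to Y$. The Schr\"oder--Bernstein construction gives a bijection that agrees at each point with $\sigma$ or with $\tau^{-1}$, and it has the required property.
\end{proof}

\begin{ex}
Fix a prime $p$ and a real number $\alpha\geq1$, and let $e_n:=\lceil n^\alpha\rceil$. By weak approximation and Krasner's lemma (see also \cite[\S42]{gilmer}), we can build number fields $\mathbb Q=K_0\subset K_1\subset\cdots$ with $[K_n:K_{n-1}]=e_n+1$, and primes $Q_n$ of $K_n$ with $Q_0=(p)$, such that $Q_{n-1}$ factors in $K_n$ as $P_n^{e_n}Q_n$ with $P_n\neq Q_n$, while all other primes of $K_{n-1}$ above $p$ are inert in $K_n$.

Let $R_\alpha$ be the integral closure of $\Z_{(p)}$ in $\bigcup_nK_n$. It is a countable almost Dedekind domain. Its maximal ideals are the invertible ideals $P_nR_\alpha$, at which $p$ has value $e_n$, and one more ideal $Q$, at which $p$ has value $1$. By compactness $Q$ is the limit of the $P_nR_\alpha$, and so it is critical by Lemma \ref{lemma:local}. Hence $\mu_p(1,b)=\lfloor b^{1/\alpha}\rfloor$ for all integers $b\geq1$.

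All the rings $R_\alpha$ have homeomorphic maximal spaces and a single critical ideal, and $\Inv(R_\alpha)$ is free of countably infinite rank. On the other hand, no $\Div(R_\alpha)$ is free, by Corollary \ref{cor:prufer}, and by Theorem \ref{teor:class} these groups are pairwise non-isomorphic.
\end{ex}

\end{document}
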